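\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\Ext{\operatorname{Ext}\nolimits}
\def\Hom{\operatorname{Hom}\nolimits}
\def\Gsl{{\mathfrak{sl}}}
\def\CC{{\mathcal{C}}}
\def\CT{{\mathcal{T}}}
\def\BA{{\mathbf{A}}}
\def\BG{{\mathbf{G}}}
\def\BL{{\mathbf{L}}}
\def\BP{{\mathbf{P}}}
\def\BQ{{\mathbf{Q}}}
\def\iso{\buildrel \sim\over\to}

\begin{document}
\title{$2$-Verma modules from quasi-maps and Euclidean division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The universal Verma module of quantum $\Gsl_2$ has an algebraic and a
geometric categorification. Naisse and Vaz \cite{NaiVa1,NaiVa2} use modules
over algebras $\Omega_d$, each the tensor product of a polynomial algebra and
an exterior algebra. Rouquier \cite{Rou} uses equivariant sheaves on the
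spaces $V_d$ of based quasi-maps $\BP^1\to\BP^1$, following the construction of
Verma modules in \cite{FeiFiKuMi,Bra}. His main theorem
\cite[Theorem 3.1]{Rou} states that these sheaves form a $2$-Verma module,
equivalent to that of Naisse and Vaz. We give a more elementary proof of
this theorem.

\smallskip
The proof in \cite{Rou} identifies $\Omega_d$ with an $\Ext$-algebra and finds
equations for a correspondence in $V_d\times V_{d+1}$. It then computes an
$\Ext$-bimodule with its two actions and concludes by Koszul duality. We keep
the duality and dispense with these computations. The Koszul differential is
multiplication by an element $W_d$, and the division of a polynomial by
$z+\xi$, with remainder $u$, gives an identity
$$W_{d+1}=W_d+s_{d+1}u.$$
Setting $u=0$ matches the two functors $F$, together with the natural
transformations $X$ and $T$. Setting $u^2=0$ matches the transformation
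$\omega$. Keeping $u$ matches the two functors $E$. In each case, the objects to
be compared are one and the same complex. The division also replaces the
construction of the resolution in \cite[Lemma 2.3]{Rou}.

\smallskip
The use of Koszul duality here is due to Rouquier, and our identity is
modelled on the one he notes for superpotentials in \cite[\S 4]{Rou}. The
explicit functor goes back to Bernstein, Gelfand and Gelfand \cite{BGG}.
Its compatibility with maps of vector bundles and base change has been studied
in general by Mirkovi\'c and Riche \cite{MiRi}; we do not use their results.
A different geometric realization of the Naisse-Vaz construction, by
Borel-Moore homology, is due to Maksimau and Stroppel \cite{MakStr}.

The comparison is carried out in \S\ref{se:2rep}. As in \cite{Rou}, the
relations of a $2$-Verma module are then inherited from the algebraic side.
Since \cite{NaiVa1} is written over $\BQ$, we add in \S\ref{se:relations} a
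short check of these relations over any field.

\section{Zastavas and correspondences}
\subsection{Gradings}
Let $k$ be a field and $\otimes=\otimes_k$. Algebras and modules are bigraded,
and the first degree is called the $v$-degree. We write $v^it^jM$ for $M$ with
its bigrading raised by $(i,j)$. We omit such shifts when writing homogeneous
morphisms. Complexes and dg modules have an additional cohomological degree,
which alone governs the sign rule. We denote by $D(R)$ the derived category of
bigraded dg $R$-modules.

Let $\CC$ be the category of bigraded vector spaces whose part of $v$-degree
$\le n$ is finite-dimensional for every $n$.

\subsection{Quasi-maps}
The zastava $V_d$ is the affine space of pairs of polynomials
$$g=z^d+x_1z^{d-1}+\cdots+x_d,\qquad h=y_1z^{d-1}+\cdots+y_d.$$
We put $P_d=k[x_1,\ldots,x_d]$ and $A_d=k[V_d]=P_d[y_1,\ldots,y_d]$. The
action of $\BG_m^2$ on $V_d$ is given by $\deg x_i=(2i,0)$ and
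$\deg y_i=(2i,-2)$, so that equivariant quasi-coherent sheaves are bigraded
$A_d$-modules.

Let $Y_d=V_d\times\BA^1$ and $B_d=k[Y_d]=A_d[\xi]$, with $\deg\xi=(2,0)$. The
variety $Y_d$ is embedded in $V_d\times V_{d+1}$ by
$$(g,h,\xi)\mapsto\bigl((g,h),((z+\xi)g,(z+\xi)h)\bigr).$$
The second component corresponds to
$$\psi:A_{d+1}\to B_d,\quad x_i\mapsto x_i+\xi x_{i-1},\quad
y_i\mapsto y_i+\xi y_{i-1},$$
where $x_0=1$ and $x_{d+1}=y_0=y_{d+1}=0$ in $B_d$. In the notation of
\cite{Rou}, we have $x_i=a_{d+1-i}$, $y_i=b_{d+1-i}$ and $\xi=-z_0$.

Pull-back and push-forward along this correspondence give functors
$$F_d=B_d\otimes_{A_d}-:D(A_d)\to D(A_{d+1}),$$
$$E_d=B_d\otimes^{\BL}_{A_{d+1}}-:D(A_{d+1})\to D(A_d).$$
Their normalized versions are $E=\bigoplus_d E_d$ and
$F=\bigoplus_d tv^{-2d}F_d[1]$. Let $\CT_d$ be the full triangulated
subcategory of $D(A_d)$ generated by the $N\otimes A_d$ with $N\in\CC$.

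\subsection{The Naisse-Vaz bimodules}
Let $\Lambda_d$ be the exterior algebra on $s_1,\ldots,s_d$, where $s_i$ has
bidegree $(-2i,2)$ and cohomological degree $1$. Consider the dg algebras with
zero differential
$$\Omega_d=P_d\otimes\Lambda_d,\qquad
\Omega_{d,d+1}=P_d[\xi]\otimes\Lambda_{d+1}$$
and the morphisms
\begin{align*}
\phi&:\Omega_d\to\Omega_{d,d+1},& x_i&\mapsto x_i,&
 s_i&\mapsto s_i+\xi s_{i+1},\\
\psi&:\Omega_{d+1}\to\Omega_{d,d+1},& x_i&\mapsto x_i+\xi x_{i-1},&
 s_i&\mapsto s_i.
\end{align*}
Reducing the cohomological degree modulo $2$ gives the superalgebras and
superbimodules of \cite{NaiVa1}. We put
$$F'_d=\Omega_{d,d+1}\otimes_{\Omega_d}-,\qquad
E'_d=\Omega_{d,d+1}\otimes_{\Omega_{d+1}}-.$$
The functors of Naisse and Vaz are $v^{-d}F'_d$ and $v^{d+2}t^{-1}E'_d$.
Let $\CT'_d$ be the full triangulated subcategory of $D(\Omega_d)$ generated by
the $N\otimes P_d$ with $N\in\CC$, where the $s_i$ act by $0$.

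\subsection{Euclidean division}
Let $C_d=B_d[u]$, with $\deg u=(2d+2,-2)$. Denote by $(g',h')$ the universal
pair over $V_{d+1}$. We lift $\psi:A_{d+1}\to B_d=C_d/(u)$ to a morphism
$\tilde\psi:A_{d+1}\to C_d$ by
$$g'\mapsto (z+\xi)g,\qquad h'\mapsto (z+\xi)h+u.$$
Let
$$W_d=s_1y_1+\cdots+s_dy_d\in\Lambda_d\otimes A_d.$$
It has bidegree $(0,0)$, cohomological degree $1$ and square $0$.

\begin{lemma}
\label{le:division}
The morphisms $\psi$ and $\tilde\psi$ induce isomorphisms
$$P_{d+1}[\xi]/(g'(-\xi))\iso P_d[\xi],\qquad
P_d[\xi]\otimes_{P_{d+1}}A_{d+1}\iso C_d.$$
In $\Lambda_{d+1}\otimes C_d$, we have
\begin{equation}
\label{eq:W}
\tilde\psi(W_{d+1})=\phi(W_d)+s_{d+1}u,
\end{equation}
where $\tilde\psi$ is applied to the $y_i$ and $\phi$ to the $s_i$.
\end{lemma}

\begin{proof}
Over any commutative ring, a monic polynomial $g'$ of degree $d+1$ vanishing
at $-\xi$ is $(z+\xi)g$ for a unique monic $g$ of degree $d$. A polynomial $h'$
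of degree $\le d$ is $(z+\xi)h+u$ for a unique $h$ of degree $<d$ and a unique
constant $u$. This gives the isomorphisms. Both sides of (\ref{eq:W}) are equal
to $\sum_{i=1}^d(s_iy_i+\xi s_{i+1}y_i)+s_{d+1}u$.
\end{proof}

So $1,\xi,\ldots,\xi^d$ is a basis of $C_d$ over $A_{d+1}$, and
\begin{equation}
\label{eq:res}
0\to C_d\xrightarrow{u}C_d\to B_d\to 0
\end{equation}
is a resolution of the bimodule $B_d$ by bimodules that are free of finite rank
over $A_{d+1}$. Hence $F_d(N\otimes A_d)=N\otimes B_d$ is in $\CT_{d+1}$ for
$N\in\CC$. Also, $E_d(N\otimes A_{d+1})=N\otimes k[\xi]\otimes A_d$ is in
$\CT_d$. Thus $E$ and $F$ preserve $\bigoplus_d\CT_d$.

Likewise, $1,\xi,\ldots,\xi^d$ is a basis of $\Omega_{d,d+1}$ over
$\Omega_{d+1}$. Since $\phi$ is unitriangular on the $s_i$, it gives a
decomposition
\begin{equation}
\label{eq:free}
\Omega_{d,d+1}=\Omega_d[\xi]\otimes\Lambda(s_{d+1}).
\end{equation}
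In particular, $E'_d$ and $F'_d$ preserve quasi-isomorphisms.

\section{$2$-Representations}
\label{se:2rep}
Let $\partial$ be the operator on $k[\xi_1,\xi_2]$ given by
$$\partial(p)=\frac{p(\xi_1,\xi_2)-p(\xi_2,\xi_1)}{\xi_1-\xi_2}.$$
In our coordinates, the natural transformations of \cite[\S 3]{Rou} are the
following.

\smallskip
$\bullet\ $The endomorphism $X$ of $F_d$ is multiplication by $z_0=-\xi$.

\smallskip
$\bullet\ $Adding constants to $h'$ defines a vector field on
$V_d\times V_{d+1}$, the derivative with respect to $y_{d+1}$. It gives a
normal field along $Y_d$, that is, a map $I\to B_d$, where $I$ is the ideal of
$Y_d$. Pushing out $0\to I\to A_{d+1}\otimes A_d\to B_d\to 0$ along this map
gives a class in $\Ext^1_{A_{d+1}\otimes A_d}(B_d,B_d)$, which induces
$\omega:F_d\to F_d[1]$.

\smallskip
$\bullet\ $We have $F_{d+1}F_dM=k[\xi_1,\xi_2]\otimes M$, where $\xi_1$ comes
from $F_d$. The endomorphism $T$ of $F_{d+1}F_d$ is $\partial\otimes 1$.

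\medskip
On the algebraic side, the \emph{dot} and the \emph{white dot} on $F'_d$ are
multiplication by $\xi$ and by $s_{d+1}$. The \emph{crossing} on $F'_{d+1}F'_d$
is given by $\partial$, acting $(P_d\otimes\Lambda_{d+2})$-linearly on
$$\Omega_{d+1,d+2}\otimes_{\Omega_{d+1}}\Omega_{d,d+1}=
P_d[\xi_1,\xi_2]\otimes\Lambda_{d+2}.$$
It is a map of bimodules because the images of $\Omega_d$ and $\Omega_{d+2}$
are symmetric in $\xi_1,\xi_2$.

These data define the universal $2$-Verma module
(\cite[\S 5.2]{NaiVa1}, \cite[Definition 4.1]{NaiVa2}). As in \cite{Rou}, we
take it in its triangulated form, acting on $\bigoplus_d\CT'_d$. Exact
sequences then become distinguished triangles and parity change becomes an odd
shift. Note that $\CT'_d$ contains $\Omega_d$, so the bimodules and their
morphisms can be recovered from this action.

\begin{thm}[Rouquier]
\label{th:main}
The data $(E,F,X,\omega,T)$ make $\bigoplus_d\CT_d$ a $2$-Verma module for
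$\Gsl_2$, equivalent to the universal $2$-Verma module of Naisse and Vaz.

More precisely, there are equivalences of triangulated categories
$K_d:\CT_d\iso\CT'_d$ and isomorphisms of functors
$$K_{d+1}F_d\simeq F'_dK_d,\qquad
K_dE_d\simeq v^{2d+2}t^{-2}E'_dK_{d+1}[1].$$
The first isomorphism takes $-X$, $\omega$ and $T$ to the dot, the white dot
and the crossing.
\end{thm}

The sign of $X$ comes from the opposite conventions for divided differences in
\cite{Rou} and \cite{NaiVa2}.

\smallskip
Given a complex $M$ of $A_d$-modules, we define a dg $\Omega_d$-module
$$K_dM=\Omega_d\otimes_{P_d}M=\Lambda_d\otimes M,
\quad\text{with differential }\delta+W_d.$$
Here $\delta$ is induced by the differential of $M$, with the sign rule, and
$W_d$ acts by left multiplication. The dg functor $K_d$ is exact and commutes
with direct sums. It preserves acyclicity, since the finite filtration of
$K_dM$ by the $\Lambda_d^{\ge r}\otimes M$ has subquotients that are sums of
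shifts of $M$. So it induces a triangulated functor $D(A_d)\to D(\Omega_d)$.

\begin{lemma}
\label{le:Koszul}
The functor $K_d$ restricts to an equivalence $\CT_d\iso\CT'_d$.
\end{lemma}

This is a form of the classical Koszul duality. We include a proof, since the
spaces in $\CC$ can be infinite-dimensional; the limit argument in it is that
of \cite{Spa}.

\begin{proof}
We drop the index $d$ and put $\sigma=s_1\cdots s_d$. The complex $KA$ is the
Koszul complex of the regular sequence $y_1,\ldots,y_d$. So the inclusion
$\sigma\otimes P\to KA$ is a quasi-isomorphism of dg $\Omega$-modules, and
$K$ sends the generators of $\CT$ to those of $\CT'$, up to a fixed shift.
It remains to prove full faithfulness. By the five lemma and compatibility with
sums and shifts, it is enough to show that
$$K:\Hom_{D(A)}(A,M)\to\Hom_{D(\Omega)}(KA,KM)$$
is bijective when the $v$-degrees of $M$ are bounded below.

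Let $M_{\ge n}$ be the subcomplex of $v$-degree $\ge n$ and
$M_n=M_{\ge n}/M_{\ge n+1}$. Then $KM$ is the inverse limit of the
$K(M/M_{\ge n})$, which vanish for $n\ll 0$. The transition maps are split
surjections of graded $\Lambda$-modules, with kernels $KM_n$. As the $y_i$ act
by $0$ on $M_n$, the dg $\Lambda$-module $KM_n$ is a shift of
$\Hom_k(\Lambda,M_n)$. So, for $L$ an acyclic dg $\Lambda$-module,
$\Hom^\bullet_\Lambda(L,KM)$ is the limit of a tower of surjections of acyclic
complexes, hence is acyclic. In other words, $KM$ is homotopically injective
over $\Lambda$. Since $\sigma\otimes P=\Omega\otimes_\Lambda k\sigma$, we obtain
\begin{align*}
\Hom_{D(\Omega)}(KA,KM)&\simeq\Hom_{D(\Lambda)}(k\sigma,KM)\\
&\simeq H^0\Hom^\bullet_\Lambda(k\sigma,KM)\simeq H^0(M)_{0,0}.
\end{align*}
The last step holds because the elements of $KM$ killed by all the $s_i$ form
the subcomplex $\sigma\otimes M$. If $f:A\to M$ is a map of complexes, then
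$Kf$ sends $\sigma\otimes1$ to $\sigma\otimes f(1)$. So the composite of $K$
with these isomorphisms is the usual bijection
$\Hom_{D(A)}(A,M)\iso H^0(M)_{0,0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We use the identity (\ref{eq:W}) three times.

\smallskip
$\bullet\ $\emph{Modulo $u$.}
Let $M$ be a complex of $A_d$-modules. As graded $\Omega_{d+1}$-modules,
$K_{d+1}F_dM$ and $F'_dK_dM$ are both equal to
$$\Omega_{d,d+1}\otimes_{P_d}M=\Lambda_{d+1}\otimes k[\xi]\otimes M.$$
Their differentials are $\delta+\psi(W_{d+1})$ and $\delta+\phi(W_d)$, which
agree by (\ref{eq:W}). So $K_{d+1}F_d=F'_dK_d$. Both $-X$ and the dot act by
multiplication by $\xi$. Applying the identification twice gives
$$K_{d+2}F_{d+1}F_dM=\Lambda_{d+2}\otimes k[\xi_1,\xi_2]\otimes M=
F'_{d+1}F'_dK_dM,$$
where both $T$ and the crossing act by $1\otimes\partial\otimes1$.

\smallskip
$\bullet\ $\emph{Modulo $u^2$.}
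The map $A_{d+1}\otimes A_d\to C_d/(u^2)$ defined by $\tilde\psi$ sends a
function $r$ to $r|_{Y_d}+u\,\dot r|_{Y_d}$, where $\dot r$ is the derivative of
$r$ with respect to $y_{d+1}$. So the push-out defining $\omega$ is
$$0\to B_d\xrightarrow{u}C_d/(u^2)\to B_d\to 0.$$
Apply $-\otimes_{A_d}M$ and then $K_{d+1}$. As a graded $\Omega_{d+1}$-module,
the middle term becomes $F'_dK_dM\oplus uF'_dK_dM$. By (\ref{eq:W}), its
differential is that of $F'_dK_dM$ on each summand, plus $s_{d+1}u$.
The connecting morphism $K_{d+1}(\omega)$ is the off-diagonal component of this
differential, namely multiplication by $s_{d+1}$. (With the opposite sign
convention for connecting morphisms, replace every $s_i$ by $-s_i$.)

\smallskip
$\bullet\ $\emph{Keeping $u$.}
Let now $M$ be a complex of $A_{d+1}$-modules. By Lemma \ref{le:division},
we have $P_d[\xi]\otimes_{P_{d+1}}M=C_d\otimes_{A_{d+1}}M$; call this complex
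$\tilde M$. Using (\ref{eq:free}), we obtain
$$E'_dK_{d+1}M=\Lambda_{d+1}\otimes\tilde M=
\Omega_d\otimes_{P_d}\bigl(\Lambda(s_{d+1})\otimes\tilde M\bigr).$$
By (\ref{eq:W}), the differential is $\delta+s_{d+1}u+\phi(W_d)$. So this dg
$\Omega_d$-module is $K_d$ applied to the complex of $A_d$-modules
$$\bigl(\Lambda(s_{d+1})\otimes\tilde M,\ \delta+s_{d+1}u\bigr)=
\bigl(C_d\xrightarrow{s_{d+1}u}s_{d+1}C_d\bigr)\otimes_{A_{d+1}}M.$$
By (\ref{eq:res}), the latter is $E_dM$ shifted by the degree of $s_{d+1}$.
Hence $E'_dK_{d+1}\simeq v^{-2d-2}t^2K_dE_d[-1]$.

\smallskip
All these identifications are natural in $M$. Together with Lemma
\ref{le:Koszul}, they prove the second part of the theorem, and they show that
$E'_d$ and $F'_d$ preserve $\bigoplus_d\CT'_d$.

Finally, the equivalences $v^{d(d-1)/2}t^{-d}K_d[-d]$ take $F$ to $v^{-d}F'_d$
and $E$ to $v^{d+2}t^{-1}E'_d[2]$. These are the functors of Naisse and Vaz, as
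an even shift does not change the parity. So their structure of $2$-Verma
module (cf.\ Proposition \ref{pr:relations} below) is carried to
$\bigoplus_d\CT_d$, where it is given by $E$, $F$, $X$, $\omega$ and $T$.
\end{proof}

\section{Relations}
\label{se:relations}
The next proposition lists the relations of the universal $2$-Verma module.
It is due to Naisse and Vaz \cite{NaiVa1,NaiVa2}, and the proof is given only
to cover every field $k$.

Let $R_n=k[\xi_1,\ldots,\xi_n]\otimes\Lambda(\omega_1,\ldots,\omega_n)$. Let
$\tau_j$ be the involution of $R_n$ that swaps $\xi_j$ and $\xi_{j+1}$, and
fixes $\omega_j-\xi_{j+1}\omega_{j+1}$, the $\omega_i$ for $i\neq j$, and the
other $\xi_i$. The \emph{enlarged nil Hecke algebra} \cite[\S 2.2]{NaiVa2} is
the algebra of operators on $R_n$ generated by the multiplications and the
$(1-\tau_j)/(\xi_j-\xi_{j+1})$.

\begin{prop}
\label{pr:relations}
\begin{enumerate}
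\item The functor $v^{-2d}E'_d$ is right adjoint to $F'_d$.
\item The dots, white dots and crossings give a faithful action of the enlarged
nil Hecke algebra on $F'_{d+n-1}\cdots F'_d$.
\item There is an exact sequence of $(\Omega_d,\Omega_d)$-bimodules
$$0\to S'\to S\to v^{2d}\Omega_d[\xi]\oplus s_{d+1}\Omega_d[\xi]\to 0,$$
where $S=\Omega_{d,d+1}\otimes_{\Omega_{d+1}}\Omega_{d,d+1}$ and
$S'=\Omega_{d-1,d}\otimes_{\Omega_{d-1}}\Omega_{d-1,d}$, with $S'=0$ if $d=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\Omega_{d,d+1}=\Omega_{d+1}[\xi]/(g'(-\xi))$, so the coefficient of
$\xi^d$ is a Frobenius form over $\Omega_{d+1}$. This gives (1).

By (\ref{eq:free}), we have $F'_{d+n-1}\cdots F'_dN=R_n\otimes N$, where
$\omega_j$ is the element $s_{d+j}$ of the $j$-th bimodule. The $j$-th crossing
is linear over $\omega_{j+1}$ and over $\omega_j-\xi_{j+1}\omega_{j+1}$, so it
acts by $(1-\tau_j)/(\xi_j-\xi_{j+1})$. This gives (2), faithfulness being seen
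on $N=P_d$.

\smallskip
Statement (3) is clear for $d=0$, so let $d\ge1$. In the algebra $S$, put
$\eta=\xi\otimes1$ and keep the notation $\xi$, $g$ for the second factor.
By Lemma \ref{le:division},
$$S=\Omega_{d,d+1}[\eta]/\bigl((\xi-\eta)g(-\eta)\bigr).$$
The quotient by $\xi-\eta$ is the multiplication $\mu:S\to\Omega_{d,d+1}$. The
quotient by $g(-\eta)$ is $Z=P_{d-1}[\xi,\eta]\otimes\Lambda_{d+1}$. In $Z$,
the polynomials $g$ of the first and second factors become $(z+\xi)g_0$ and
$(z+\eta)g_0$, where $g_0$ is the universal monic polynomial of degree $d-1$.
The two ideals meet in $0$, because $g(-\xi)$ is not a zero divisor in
$\Omega_{d,d+1}$. So $S$ is the fibre product of $\Omega_{d,d+1}$ and $Z$ over
$$\bar Z=\Omega_{d,d+1}/(g(-\xi))=Z/(\xi-\eta).$$

Let $U=\bigoplus_{i<d}\Omega_d\xi^i\subset\Omega_{d,d+1}$. By (\ref{eq:free}),
the last term in (3) is $\Omega_{d,d+1}/U$, so we have to identify
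$\mu^{-1}(U)$ with $S'$. The map $U\to\bar Z$ is injective; let $\bar U$ be its
image. Then $\mu^{-1}(U)$ is isomorphic to the inverse image $Z'$ of $\bar U$
in $Z$.

Let $\Omega_{d-1}$ map to $Z$ by
$s_i\mapsto s_i+(\xi+\eta)s_{i+1}+\xi\eta s_{i+2}$, and put $s=s_{d+1}$ and
$\theta=s_d+\xi s$. Then $Z$ has basis $1,\theta,s,\theta s$ over
$\Omega_{d-1}[\xi,\eta]$, and
$\bar U=\Omega_{d-1}[\xi]\oplus\Omega_{d-1}[\xi]\theta$. Hence $Z'$ has basis
$1,\theta,(\xi-\eta)s,(\xi-\eta)\theta s$. On the other hand,
$S'$ is the exterior algebra over $\Omega_{d-1}[\xi,\eta]$ on $s_d\otimes1$ and
$1\otimes s_d$, where now $\xi$ comes from the first factor and $\eta$ from the
second. The morphism of $\Omega_{d-1}[\xi,\eta]$-algebras $S'\to Z$ given by
$$1\otimes s_d\mapsto\theta,\qquad
s_d\otimes1\mapsto s_d+\eta s=\theta-(\xi-\eta)s$$
respects both actions of $\Omega_d$, and it is an isomorphism onto $Z'$.
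\end{proof}

Through Theorem \ref{th:main}, the sequence in (3) gives the commutator
relation on $\CT_d$, as a distinguished triangle natural in $M$:
$$FEM\to EFM\to
tv^{-2d}k[\xi]\otimes M[1]\ \oplus\ t^{-1}v^{2d+2}k[\xi]\otimes M[2]\to FEM[1].$$

\end{document}
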